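# Nucleon Structure Functions in Light-Front Dynamics: Optimal Bounds for Arbitrary Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive constraints on the nucleon parton distributions that hold in every light-front model with a kinematic spin operator, whatever the interaction and the orbital content. For $x\ge 1/2$ we find the optimal bound on the quark helicity distribution in terms of the unpolarized one. It is stronger than positivity and survives leading-order evolution. For three-quark states we obtain inequalities between polarized and unpolarized moments and compare them with the data. For massless gluons we give necessary and sufficient conditions on the pair $(G,\Delta G)$. They force the gluon spin to vanish at the hadronic scale.

## I. Introduction

Following Jaffe and Ross [1], a quark model can supply the twist-two matrix elements at a low scale $\mu_0^2$, from which they are evolved to the scale of the data. Traini, Faccioli and Vento [2,3] carried out this program in light-front dynamics, by solving numerically one $SU(6)$-symmetric mass equation. Their large-$x$ results depend on the chosen potential, and the gluon polarization at $\mu_0^2$ enters as a free fraction $f$.

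Later work has covered other wave functions [4]. Exact relations among polarized distributions are known for spherically symmetric models [5,6]. Alessandro *et al.* [7] have expressed the distributions of a general spin-1/2 bound state through rest-frame scalar functions. The bounds closest to ours are those of D'Alesio, Leader and Murgia [8], who strengthened positivity within the covariant parton model [9]. Their partons are massless, and the momentum fraction refers to the fixed nucleon mass. For massive bound constituents we know of no general improvement on $|\Delta q|\le q$ and Soffer's inequality [10].

Here we determine what the scheme of ref. [2] allows when the interaction is arbitrary. The main results are the optimal helicity bound (7), the three-quark inequalities (12)–(14), and the gluon conditions (21) and (22). The new ingredient for quarks is the combination of rotational covariance with the mass threshold of the spectators.

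## II. Parton distributions at the hadronic scale for an arbitrary mass operator

We use the Bakamjian–Thomas construction [11]. The intrinsic momenta satisfy $\sum_i{\bf k}_i=0$, the free mass is $M_0=\sum_i\omega_i$, and the mass operator $M_0+V$ commutes with the non-interacting spin. The nucleon is any normalizable state of spin 1/2, possibly with several Fock components. The $u$ and $d$ quarks have mass $m>0$, and no quark is lighter.

Any such state is the ground state for some rotationally invariant, possibly nonlocal $V$: take for $M_0+V$ a constant minus a multiple of the projector on its multiplet. Optimality below refers to this class. Light-front QCD, where transverse rotations are dynamical (cf. ref. [12]), is not in it.

We keep the exact momentum fraction $x=k^+/M_0$, as in refs. [4,6], rather than the prescription $x/(1-x)=k^+/M_N$ of ref. [3]. Statements about the model of ref. [2] concern its wave function used with this variable.

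For the active parton define

$$e=\frac{\omega}{M_0},\quad p=\frac{|{\bf k}|}{M_0},\quad \eta=\frac{m}{M_0},\quad a=e-p,\quad b=e+p. \tag{1}$$

Then $ab=\eta^2$ and $x=e+p\cos\theta$, where $\theta$ is the angle between ${\bf k}$ and the light-front axis $\hat n$. The spectators have squared invariant mass $M_0^2(1-a)(1-b)$. They include at least two quarks, so this is at least $4m^2=4abM_0^2$. Hence

$$a\le a_*(b)\equiv\frac{1-b}{1+3b}. \tag{2}$$

Since also $a\le b$, we have $a\le1/3$ and $e\le 1/2$.

Quantize the canonical quark spin $\lambda$ and the nucleon spin $\Lambda$ along $\hat k$. Summing over the spectators at fixed $(a,b)$ gives a positive matrix $\rho_{\lambda\Lambda,\lambda'\Lambda'}=\sum\psi_{\lambda\Lambda}\psi^*_{\lambda'\Lambda'}$. By covariance it is independent of $\hat k$, and it vanishes unless $\lambda-\Lambda=\lambda'-\Lambda'$. Half its trace is the number density $d\nu(a,b)$ of the given flavor. Dividing this out, so that ${\rm tr}\,\rho=2$, we set

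$$\ell=\tfrac12\left(\rho_{++,++}+\rho_{--,--}-\rho_{+-,+-}-\rho_{-+,-+}\right),\qquad t={\rm Re}\,\rho_{++,--}. \tag{3}$$

Positivity of $\rho$ gives $|\ell|\le1$ and $|t|\le(1+\ell)/2$, which is Soffer's argument [10] in the rest frame. This decomposition is of the kind used in ref. [7].

The Melosh rotation [13] identifies the light-front helicity with the canonical spin along the unit vector

$$\hat s=\frac{1}{k^+}\left[m\hat n+{\bf k}+\frac{{\bf k}\,({\bf k}\cdot\hat n)}{\omega+m}\right].$$

It lies in the plane of $\hat k$ and $\hat n$, at an angle $\chi$ from $\hat k$ given by

$$x\cos\chi=e\cos\theta+p,\qquad x\sin\chi=\eta\sin\theta. \tag{4}$$

An isotropic direction $\hat k$ makes $x$ uniform on $[a,b]$. Therefore

$$q(x)=\int_{a<x<b}\frac{d\nu}{b-a},\qquad \Delta q(x)=\int_{a<x<b}\frac{d\nu}{b-a}\,\left[\ell\cos\theta\cos\chi+t\sin\theta\sin\chi\right]. \tag{5}$$

The dynamics enters only through $\nu$, $\ell$ and $t$. For an $SU(6)$-symmetric S wave, $\ell=t=c_q$, with $c_u=2/3$ and $c_d=-1/3$.

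### A. The optimal helicity bound

Introduce

$$K(x;a,b)\equiv\cos(\theta-\chi)=1-\frac{2(x-a)(b-x)}{x(\sqrt a+\sqrt b)^2}, \tag{6}$$

where the second form follows from Eq. (4). *In every nucleon state, $q(x)$ is non-increasing for $x>1/3$, and for $x\ge1/2$*

$$|\Delta q(x)|\le B[q](x)\equiv\int_x^1db\,[-q'(b)]\,K\big(x;a_*(b),b\big). \tag{7}$$

For $x>1/3$ the condition $a<x$ in Eq. (5) holds automatically. Thus $q$ is non-increasing, and $-q'(b)\,db$ is the measure $d\nu/(b-a)$ integrated over $a$.

For $x\ge1/2$ we have $x\ge e$, so $\cos\theta\ge0$ and $\cos\chi\ge0$. The bracket in Eq. (5) is then at most $K$ in modulus. By Eq. (6), $K$ increases with $a$ for $a\le x$. Replacing $a$ by its largest value $a_*(b)$ proves Eq. (7).

*The bound is optimal for every shape of $q$.* Prescribe on $[1/2,1]$ any absolutely continuous, non-increasing $q$ with $q(1)=0$, normalized so that

$$\int_{1/2}^1(b-a_*)(-q')\,db\le1 .$$

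Let quark 1 be a $u$ quark carrying the nucleon spin, and couple quarks 2 and 3 to zero spin and isospin. Quark 1 then has $\ell=t=1$. Multiply by a scalar function of the momenta, symmetric in 2 and 3 and supported on $0<a_*(b_1)-a_1<\epsilon$. Choose it so that $b_1$ has the density $(b-a_*)(-q')$, cut to a compact subinterval of $(1/2,1)$.

As $\epsilon\to0$ the spectators move together, and $b_{2,3}\to(1-a_1)/2<1/2$. They therefore do not contribute at $x\ge1/2$. The three cyclic permutations of the state have disjoint supports, so symmetrization produces no interference. Put the remaining probability in a state with all $|{\bf k}_i|\ll m$. Letting $\epsilon\to0$ and removing the cut gives $u\to q$ and $\Delta u\to B[q]$, at all $x>1/2$ simultaneously.

A simpler, weaker form is useful. For $b\ge x\ge1/2$ we have $a_*\le1/5$ and $(\sqrt{a_*}+\sqrt b)^2=1+2\eta-3\eta^2\le4/3$, with $\eta^2=a_*b$. Hence $1-K\ge\frac9{10}(b-x)$, and integration by parts gives

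$$q(x)-|\Delta q(x)|\ \ge\ \frac9{10}\int_x^1q(y)\,dy,\qquad x\ge\tfrac12. \tag{8}$$

If $q\sim(1-x)^\beta$, the minority helicity component cannot fall faster than $(1-x)^{\beta+1}$. The QCD counting rules give $(1-x)^{\beta+2}$ [14], up to logarithms [15]. No interaction or orbital admixture can reproduce them in this class of models. Helicity non-conservation from Melosh rotations was noted for form factors, with a particular wave function, in ref. [16].

In the $SU(6)$ case the bracket in Eq. (5) equals $c_qK$. Using $0\le a\le a_*(b)$ and $K(x;0,b)=2x/b-1$, we get for $x>1/3$

$$q(x)-2x\int_x^1\frac{q(y)}{y^2}\,dy\ \le\ \frac{\Delta q(x)}{c_q}\ \le\ B[q](x). \tag{9}$$

For $q\sim(1-x)^\beta$ both edges equal $q\,[1-2(1-x)/(\beta+1)+o(1-x)]$. The leading Melosh suppression thus depends on the potential only through $\beta$.

### B. Moments of three-quark states

Write $q_N=\int_0^1x^{N-1}q\,dx$. Averaging Eq. (5) over $\cos\theta$ gives

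$$q_2=\int d\nu\,e,\qquad q_3=\int d\nu\left(e^2+\frac{p^2}{3}\right), \tag{10}$$

$$\Delta q_2=\int d\nu\,\frac{\ell e+2t\eta}{3},\qquad \Delta q_3=\int d\nu\,(\ell L+tT), \tag{11}$$

with $L=(e^2+p^2)/3$ and $T=2\eta e/3$. Put $v=u+d$, $w=u-d/2$ and $\Delta w=\Delta u-\Delta d/2$.

*Every three-quark proton state of isospin 1/2, with any orbital content, satisfies*

$$\Delta w_2-\tfrac13w_2+v_3\le\tfrac23, \tag{12}$$

$$\Delta w_3-\tfrac12w_3+\tfrac14v_3\le\tfrac{43}{243}. \tag{13}$$

*For an $SU(6)$-symmetric S wave one has in addition*

$$\Delta u_3-\Delta d_3\le\tfrac5{27}. \tag{14}$$

*Equations (12) and (14) are optimal.* We do not claim this for Eq. (13), but its constant cannot be lowered below $1/6$, the value for quarks at rest.

**Kinematics.** We have $\sum_ie_i=1$. Define $r\ge0$ by $\sum_ie_i^2=\frac13+\frac23r^2$, and let $\delta=\frac13-\eta$.

The three $p_i$ are the sides of a triangle. The function $\sqrt{e-\eta}=p/\sqrt{e+\eta}$ increases with $p$ while its ratio to $p$ decreases, so it is subadditive. The three numbers $\sqrt{e_i-\eta}$ therefore also form a triangle. Heron's formula gives $2\sum_i(e_i-\eta)^2\le(3\delta)^2$, that is,

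$$r\le\tfrac32\delta, \tag{15}$$

with equality when one quark is at rest. Denoting the average over the state by $\langle\cdot\rangle$, Eq. (10) yields

$$v_3=\left\langle\tfrac49+\tfrac89r^2-\eta^2\right\rangle\le\left\langle\tfrac23-\tfrac43\eta+\eta^2\right\rangle\le\tfrac23-\langle\eta\rangle, \tag{16}$$

where the last step uses $\eta\le1/3$.

**Isospin.** Let $I_i$ project the two spectators of quark $i$ on isospin zero (cf. ref. [17]). On the two-dimensional space of isospin-1/2 proton states,

$$\tau_i^z=\tfrac13(4I_i-1),\qquad \sum_iI_i=\tfrac32,\qquad I_iI_jI_i=\tfrac14I_i\quad(i\ne j),$$

where the first relation is understood for matrix elements. Thus $w$ counts quarks with weight $I_i$. It has the representation (5), with a positive measure $\nu_w$.

**Proof of Eq. (12).** Since $\ell,t\le1$, Eq. (11) gives

$$\Delta w_2-\tfrac13w_2\le\tfrac23\int\eta\,d\nu_w=\langle\eta\rangle .$$

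Adding Eq. (16) proves the inequality.

Equality is approached by the $SU(6)$ state with all quarks nearly at rest, for which $v_3\to1/3$. It is also approached with $\eta\to0$ and $(e_1,e_2,e_3)\to(\frac12,\frac12,0)$, for which $v_3\to2/3$. In this case take the spin-1/2, isospin-1/2 state whose spin and isospin parts are both symmetric in 1 and 2. Project it on parallel spins of these two quarks along ${\bf k}_1-{\bf k}_2$, and symmetrize. Both fast quarks then have $\ell=1$. The two states have disjoint supports, so their superpositions saturate Eq. (12) for every $v_3$ between $1/3$ and $2/3$.

**Proof of Eq. (14).** From Eqs. (11) and (15),

$$\Delta u_3-\Delta d_3=\tfrac59\Big\langle\sum_i(L_i+T_i)\Big\rangle=\tfrac59\left\langle\tfrac13-\delta^2+\tfrac49r^2\right\rangle\le\tfrac5{27}.$$

Equality is approached whenever one quark is nearly at rest. High-momentum components can thus double $v_3$, but they can never raise this polarized moment above its static value.

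**Proof of Eq. (13).** Regard the nucleon index $\Lambda$ as a fourth spin, in the conjugate representation. Let $S_i$ project this spin and that of quark $i$ on their singlet. Then $S_iS_jS_i=S_i/4$ for $i\ne j$. By Eq. (3), the mean value of $S_i$ at fixed $(a,b)$ is $S=(1+\ell+2t)/4\le1$. Since $L\ge T/2$,

$$\ell L+tT=L+T(2S-1)-(1-\ell)\left(L-\tfrac12T\right)\le L+TS.$$

Moreover $L=\frac12(e^2+p^2/3)-\eta^2/6$. With the projectors $\Pi_i=S_iI_i$ we obtain

$$\Delta w_3-\tfrac12w_3\le\Big\langle\tfrac23\eta\sum_ie_i\Pi_i-\tfrac14\eta^2\Big\rangle. \tag{17}$$

At fixed momenta, $\sum_ie_i\Pi_i$ has the same norm as the block matrix $\sqrt{e_ie_j}\,\Pi_i\Pi_j$. As $\|\Pi_i\Pi_j\|=1/4$ for $i\neq j$, this norm is at most the largest eigenvalue of the $3\times3$ matrix $\frac34e_i\delta_{ij}+\frac14\sqrt{e_ie_j}$. That eigenvalue is at most $\kappa$ provided $4\kappa>3e_i$ for all $i$ and $\sum_ie_i/(4\kappa-3e_i)\le1$.

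Set $y_i=3e_i-1$, so that $\sum_i y_i=0$, $\sum_i y_i^2=6r^2$ and $y_i\le2r$. Choose $4\kappa=1+Y$ with $Y=1+5r^2$. Then $4\kappa-3e_i=Y-y_i\ge4/5$, and

$$\sum_i\frac1{Y-y_i}=\frac3Y+\sum_i\frac{y_i^2}{Y^2(Y-y_i)}\le\frac3Y+\frac{3(Y-1)}{2Y^2}.$$

Consequently

$$\sum_i\frac{e_i}{Y-y_i}=\frac{1+Y}{3}\sum_i\frac1{Y-y_i}-1\le1-\frac12\left(1-\frac1Y\right)^2\le1,$$

which proves $\sum_ie_i\Pi_i\le\frac12+\frac54r^2$. Insert this in Eq. (17), add $v_3/4$ from Eq. (16), and use Eq. (15):

$$\Delta w_3-\tfrac12w_3+\tfrac14v_3\le\left\langle\tfrac16-\tfrac12\delta^2+\left(\tfrac29+\tfrac56\eta\right)r^2\right\rangle\le\tfrac16+\tfrac{15}8\langle\eta\delta^2\rangle. \tag{18}$$

Since $\eta+\delta=1/3$, we have $\eta\delta^2\le4/729$. The right-hand side is at most $43/243$.

## III. Results after evolution and comparison with the experimental data

We consider the two boundary conditions of ref. [2]:

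i) scenario $A$, with three quarks only at $\mu_0^2$;

ii) scenario $B$, with gluons as well, taken there to be valence-like and polarized according to $\Delta G=fG$.

**Large $x$.** In both scenarios the helicity bound holds for the valence distributions at every $Q^2\ge\mu_0^2$, at leading order (LO). At this order $q_V$ and $\Delta q_V$ evolve with the same non-negative kernel $E$ [18]:

$$q_V(x,Q^2)=\int_x^1\frac{dz}z\,E(z)\,q(x/z,\mu_0^2).$$

The function $K$ is homogeneous of degree zero and increasing in $a$, and $z\,a_*(b)\le a_*(zb)$. For $zb>x>1/3$ it follows that

$$K\big(x/z;a_*(b),b\big)=K\big(x;z\,a_*(b),zb\big)\le K\big(x;a_*(zb),zb\big).$$

The measure $-dq_V$ is the image of $E(z)\,(dz/z)\,[-dq(b)]$ under $(z,b)\mapsto zb$. Integrating the last inequality against this product measure gives

$$|\Delta q_V(x,Q^2)|\le B[q_V](x,Q^2),\qquad x\ge\tfrac12. \tag{19}$$

Equation (8) follows as before. The band (9) is also preserved, because its lower edge is a Mellin convolution. These relations contain neither the potential, nor $m$, nor $\mu_0^2$.

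**Moments.** In scenario $A$ one has $v_2(\mu_0^2)=1$, and the LO anomalous dimensions for $N=3$ and $N=2$ are in the ratio $25/16$. To reach $\mu_0^2$ we therefore divide the measured second moments by $v_2(Q^2)$ and the third moments by $v_2(Q^2)^{25/16}$.

We take rounded valence moments at $Q^2=4$ GeV$^2$ from the fits of refs. [19,20]:

| $N$ | $u_N$ | $d_N$ | $\Delta u_N$ | $\Delta d_N$ |
|---|---|---|---|---|
| 2 | 0.299 | 0.124 | 0.153 | $-0.037$ |
| 3 | 0.087 | 0.032 | 0.052 | $-0.010$ |

The next table compares the resulting left-hand sides with their bounds. In the last column the exponent is lowered to $3/2$, to show the sensitivity to corrections to the evolution.

| Inequality | Bound | Exponent $25/16$ | Exponent $3/2$ |
|---|---|---|---|
| (12), all states | 0.667 | 0.675 | 0.651 |
| (13), all states | 0.177 | 0.197 | 0.186 |
| (14), $SU(6)$ | 0.185 | 0.238 | 0.225 |

The errors of the polarized moments move each entry by roughly $0.01$. This comparison is an estimate, since it combines higher-order fits with LO evolution to a very low scale.

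The data exceed the $SU(6)$ bound by 20–30%, so at this accuracy no change of potential can bring the model of ref. [2] into agreement with them. They saturate Eq. (12) within errors. They exceed Eq. (13) by one to two times the error, which disfavors all three-quark states but is not a conclusive exclusion.

**Gluons.** We turn to scenario $B$, with massless gluons. Now $a=0$ and $\chi=0$, since the light-front helicity coincides with the helicity in the intrinsic frame. Let $\ell\in[-1,1]$ be the correlation between the sign of this helicity and that of the nucleon spin along $\hat k$. The derivation of Eq. (5) gives

$$G(x)=\int_{b>x}\frac{d\nu}b,\qquad \Delta G(x)=\int_{b>x}\frac{d\nu}b\,\ell\left(\frac{2x}b-1\right). \tag{20}$$

One integration yields $\int_x^1\Delta G\,dy=x\int_{b>x}\ell\,(1-x/b)\,d\nu/b$. Hence

$$H(x)\equiv\Delta G(x)+\frac2x\int_x^1\Delta G(y)\,dy=\int_{b>x}\ell\,\frac{d\nu}b .$$

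*It follows that at the hadronic scale*

$$G+H\ \text{ and }\ G-H\ \text{ are non-negative and non-increasing.} \tag{21}$$

This is the counterpart of the massless bound of ref. [8], where the weight in $x$ is different.

*The conditions (21) are also sufficient* for absolutely continuous distributions that vanish at $x=1$ and have $\int G\,dx\le1$. Define $d\nu=-b\,dG$ and $\ell\,d\nu=-b\,dH$. Then $|\ell|\le1$ and $\int d\nu=\int G\,dx$.

To realize these data, let a gluon of helicity $h=\pm1$ recoil against a color-octet three-quark cluster of spin 3/2. Form the Jacob–Wick states [21] of total spin 1/2 with projection $\Lambda=h/2$ or $\Lambda=-h/2$ along $\hat k$. They have $\ell=+1$ and $\ell=-1$ respectively, and parity eigenstates are obtained by combining $h$ and $-h$. The variable $b=2|{\bf k}|/M_0$ covers $(0,1)$, so the two radial functions can be chosen to give any $\nu$ and $\ell$. The remaining probability goes into the three-quark sector. Since $H$ determines $\Delta G$ through a Volterra equation, the prescribed pair is reproduced.

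The integrated form of Eq. (20) also gives $|\int_x^1\Delta G\,dy|\le xG(x)$. If the number of gluons is finite, monotonicity implies $xG(x)\to0$ as $x\to0$. Therefore

$$\int_0^1\Delta G(x,\mu_0^2)\,dx=0. \tag{22}$$

The analogous vanishing of the axial charge in the ultrarelativistic limit of S-wave models was noted in ref. [22]. Equation (22) holds for every spin-1/2 state of the class.

The ansatz $\Delta G=fG$ is thus compatible with the covariant construction only for $f=0$. A valence-like $G$, which rises over part of the range in $x$, violates Eq. (21) as well. The value $f\approx-0.35$, adopted in ref. [2] from Jaffe's estimate [23] and used to improve $g_1^n$, would require massive gluons or an interaction-dependent spin operator.

Finally, Eq. (22) removes the free constant from the standard LO solution for the gluon spin [18]:

$$\int_0^1\Delta G(x,Q^2)\,dx=\frac{4\,\Delta\Sigma}{\beta_0}\left[\frac{\alpha_s(\mu_0^2)}{\alpha_s(Q^2)}-1\right],\qquad\beta_0=11-\tfrac23n_f. \tag{23}$$

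In both scenarios, and for every interaction, the gluon spin at $Q^2>\mu_0^2$ has the sign of the quark spin $\Delta\Sigma$.
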